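\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{times}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jap}[1]{\langle#1\rangle}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\even}{\mathrm{even}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}

\begin{document}

\title[Density of Robin clusters on the hemisphere]{A short proof of the density formula for Robin eigenvalue clusters on the hemisphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pushnitski and Wigman found the limiting distribution of the eigenvalues in the high clusters of the Laplacian on the hemisphere with a variable Robin coefficient. We give a short proof of their formula, based on one comparison of quadratic forms and one computation with powers of a band matrix. The Robin coefficient need only be bounded.
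\end{abstract}

\maketitle

\section{Introduction and main result}

\subsection{The Robin eigenvalues}
Write $\Omega$ for the upper half of the unit sphere in $\bbR^3$, and use the azimuth $\varphi$ (modulo $2\pi$) as the coordinate on the equator $\partial\Omega$. Fix a real function $\sigma\in L^\infty(\partial\Omega)$. The Robin problem
\[
-\Delta u=\lambda u\ \text{ in }\Omega,\qquad \partial_n u+\sigma u=0\ \text{ on }\partial\Omega
\]
is the eigenvalue problem for the closed semibounded form
\[
h[\sigma](u)=\int_\Omega\abs{\nabla u}^2+\int_{\partial\Omega}\sigma\abs{u}^2\,d\varphi,\qquad u\in W^1_2(\Omega).
\]
Its spectrum is discrete. Let $\lambda_1(\sigma)\le\lambda_2(\sigma)\le\cdots$ be the eigenvalues, counted with multiplicity.

In the Neumann case $\sigma=0$, the eigenvalue $\ell(\ell+1)$, $\ell\ge0$, occurs $\ell+1$ times and is preceded by $L=\ell(\ell+1)/2$ others. The numbers
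\[
d_{\ell,k}=\lambda_{L+k}(\sigma)-\ell(\ell+1),\qquad k=1,\dots,\ell+1,
\]
are therefore the Robin--Neumann gaps of \cite{RWY}. They are small compared with the spacing of the Neumann levels, so the Robin spectrum splits into clusters, the $\ell$'th one having $\ell+1$ members when $\ell$ is large:

\begin{theorem}\label{thm.cluster}
There is a constant $C_\sigma$ such that $\abs{d_{\ell,k}}\le C_\sigma\sqrt{\ell+1}$ for all $\ell$ and $k$.
\end{theorem}

\subsection{Main result}
For a function $\tau$ on the equator, put $\tau_\even(\varphi)=\frac12(\tau(\varphi)+\tau(\varphi+\pi))$.

\begin{theorem}\label{thm.main}
For every bounded Lipschitz function $f$ on $\bbR$,
\begin{equation}\label{main}
\lim_{\ell\to\infty}\frac1{\ell+1}\sum_{k=1}^{\ell+1}f(d_{\ell,k})
=\frac1{4\pi}\int_{-\pi}^{\pi}\int_{-1}^1 f\left(\frac{4\sigma_\even(\varphi)}{\pi\sqrt{1-\xi^2}}\right)d\xi\,d\varphi .
\end{equation}
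\end{theorem}

Both theorems are due to Pushnitski and Wigman \cite[Theorems 1.1 and 1.2]{PW}, who proved them for $\sigma\in C^1$ and for smooth compactly supported $f$ with $f(0)=0$. They also remarked, without proof, that more technical arguments would cover bounded $\sigma$ and Lipschitz $f$. The purpose of this note is to give a simpler proof. Bounded $\sigma$ requires no extra work in it, and a few additional lines give the following, which includes all Lipschitz $f$.

\begin{theorem}\label{thm.growth}
Formula \eqref{main} holds for every continuous $f$ such that $f(y)=O(\abs{y}^s)$ as $\abs{y}\to\infty$ for some $0\le s<2$.
\end{theorem}

\subsection{Discussion}
We use no result of \cite{PW}, but we keep its outline: the gaps are compared with the eigenvalues of the boundary form restricted to the $\ell$'th Neumann eigenspace, and the distribution of those eigenvalues is then computed. We also borrow the splitting of the cross term with a small parameter \cite[Lemma 5.2]{PW} and the use of a trace to sum two-sided eigenvalue bounds \cite[Section 2.9]{PW}. Each of the two steps is done differently here.

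In the first step, one has to show that the other Neumann eigenspaces do not interfere. In \cite{PW} the Robin form is restricted to their span, and the eigenvalues of the resulting operator are located and counted. This takes boundary restrictions of resolvents, the Birman--Schwinger principle and a deformation argument. We instead absorb this part of the boundary term into the distances between Neumann levels, by the Cauchy--Schwarz inequality. The resulting comparison operators are \emph{scalar} on every Neumann eigenspace except the $\ell$'th, so their eigenvalues can be counted by inspection.

In the second step, the obstacle is the singularity at $\xi=\pm1$ in \eqref{main}. It makes the second moment of the limit infinite unless $\sigma_\even=0$, so the method of moments does not apply directly. In \cite{PW} the singularity is cut off, and the errors are controlled by quantitative Gamma function asymptotics, Schatten norm inequalities and a commutator bound. We apply the method of moments to \emph{one basis vector at a time}. This amounts to fixing $\xi$, and then the limit has compact support. The integration in $\xi$ comes last and is justified by bounded convergence, so no estimate of the errors near $\xi=\pm1$ is needed.

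\subsection{Related results}
Limit theorems for eigenvalue clusters go back to Weinstein \cite{W}, who treated smooth potentials on spheres and similar manifolds. For constant $\sigma>0$, the distribution \eqref{main} was found by Rudnick and Wigman \cite{RW} through separation of variables.

Our computation of moments is that of Kac, Murdock and Szeg\H{o} \cite{KMS} for matrices with slowly varying diagonals; see \cite{BAM} for a survey and \cite{KVA,T} for later results of this type. Averaging the spectral measures of basis vectors is a familiar device in the theory of the density of states. Perturbations that are form-bounded by the absolute value of an indefinite operator, as in Lemma~\ref{lma.off}, are studied abstractly in \cite{V}. The bound \eqref{restr} is a special case of the restriction estimates of \cite{BGT}; we derive it directly.

\section{Definitions and key steps of the proof}

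\subsection{Notation and preliminaries}
The norms in $L^2(\Omega)$ and $L^2(\partial\Omega)$ are $\norm{\cdot}$ and $\norm{\cdot}_\partial$, and $\jap{\cdot,\cdot}$ is the inner product in $L^2(\Omega)$. The letter $C$ stands for absolute constants. Fourier coefficients are $\widehat\tau(n)=\frac1{2\pi}\int_{-\pi}^\pi\tau(\varphi)e^{-in\varphi}d\varphi$.

Let $E_n$ be the Neumann eigenspace with eigenvalue $n(n+1)$, and let $u_n$ be the orthogonal projection of $u$ onto $E_n$. For $u\in W^1_2(\Omega)$ we have
\[
u=\sum_{n\ge0}u_n,\qquad \int_\Omega\abs{\nabla u}^2=\sum_{n\ge0}n(n+1)\norm{u_n}^2 .
\]
The first series converges in $W^1_2(\Omega)$, and hence also in $L^2(\partial\Omega)$ by the trace theorem.

We use the min--max principle in the following form \cite[Section XIII.1]{RS}: if two closed semibounded forms with the same domain and discrete spectra satisfy $q\le q'$, then the same inequality holds between their $n$'th eigenvalues for every $n$.

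\subsection{Spherical harmonics on the equator}
Put $c_j=4^{-j}\binom{2j}{j}$. Then $(1-z)^{-1/2}=\sum_{j\ge0} c_jz^j$, and $c_j\sim(\pi j)^{-1/2}$ by Wallis' formula. The following fact is classical.

\begin{lemma}\label{lma.Y}
The space $E_\ell$ has an orthonormal basis $Y_{\ell,0},\dots,Y_{\ell,\ell}$ such that
\[
Y_{\ell,j}\big|_{\partial\Omega}=\frac{a_{\ell,j}}{\sqrt{2\pi}}\,e^{i(2j-\ell)\varphi},
\qquad a_{\ell,j}=\sqrt{(2\ell+1)\,c_j\,c_{\ell-j}} .
\]
Moreover, $\sum_{j=0}^\ell a_{\ell,j}^2=2\ell+1$.
\end{lemma}

\begin{proof}
Let $S^m_\ell$, $\abs m\le\ell$, be the usual orthonormal harmonics on the whole sphere. Those with $\ell-m$ odd vanish on the equator. The others are symmetric under reflection in it, and the functions $Y_{\ell,j}=\sqrt2\,S_\ell^{2j-\ell}$ form an orthonormal basis of $E_\ell$. After adjusting their phases, their restrictions have the stated form with some $a_{\ell,j}\ge0$.

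Apply the addition theorem $\sum_m S_\ell^m(\omega)\overline{S_\ell^m(\omega')}=\frac{2\ell+1}{4\pi}P_\ell(\omega\cdot\omega')$, where $P_\ell$ is the Legendre polynomial \cite[Chapter 9]{AAR}, to the points of the equator with azimuths $\varphi$ and $0$. It gives
\[
\sum_{j=0}^\ell a_{\ell,j}^2e^{i(2j-\ell)\varphi}=(2\ell+1)P_\ell(\cos\varphi).
\]
Setting $\varphi=0$ proves the last claim. The generating function
\[
\sum_{\ell\ge0}P_\ell(\cos\varphi)z^\ell=(1-ze^{i\varphi})^{-1/2}(1-ze^{-i\varphi})^{-1/2}
\]
shows that $P_\ell(\cos\varphi)=\sum_jc_jc_{\ell-j}e^{i(2j-\ell)\varphi}$, which identifies $a_{\ell,j}$.
\end{proof}

One of $j$ and $\ell-j$ is at least $\ell/2$, so $a_{\ell,j}^2\le C\sqrt{\ell+1}$. As the restrictions of $Y_{\ell,0},\dots,Y_{\ell,\ell}$ are orthogonal, this means that
\begin{equation}\label{restr}
\norm{v}_\partial^2\le C\sqrt{\ell+1}\,\norm{v}^2,\qquad v\in E_\ell .
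\end{equation}
Wallis' formula also gives
\begin{equation}\label{alim}
a_{\ell,j}^2\to g(x):=\frac{2}{\pi\sqrt{x(1-x)}}\qquad\text{as }\ell\to\infty,\ j/\ell\to x\in(0,1).
\end{equation}
The substitution $\xi=2x-1$ turns the right side of \eqref{main} into $I_f(\sigma)$, where
\[
I_f(\tau)=\frac1{2\pi}\int_0^1\int_{-\pi}^\pi f\bigl(g(x)\tau_\even(\varphi)\bigr)\,d\varphi\,dx .
\]

\subsection{The operator $V_\ell[\tau]$}
For a real $\tau\in L^\infty(\partial\Omega)$, let $V_\ell[\tau]$ be the self-adjoint operator on $E_\ell$ with the form $\int_{\partial\Omega}\tau\abs v^2d\varphi$. Denote its eigenvalues by $\mu_{\ell,1}(\tau)\le\dots\le\mu_{\ell,\ell+1}(\tau)$. By min--max, each $\mu_{\ell,k}(\tau)$ is non-decreasing in $\tau$. Lemma~\ref{lma.Y} gives the matrix entries
\begin{equation}\label{entries}
\jap{V_\ell[\tau]Y_{\ell,j},Y_{\ell,j'}}=a_{\ell,j}\,a_{\ell,j'}\,\widehat\tau(2j'-2j).
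\end{equation}
From Lemma~\ref{lma.Y} and \eqref{restr} we also get
\begin{equation}\label{trnorm}
\Tr V_\ell[\tau]=\frac{2\ell+1}{2\pi}\int_{-\pi}^\pi\tau\,d\varphi,
\qquad
\norm{V_\ell[\tau]}\le C\sqrt{\ell+1}\,\norm{\tau}_{L^\infty}.
\end{equation}

The proof rests on two statements, which play the roles of \cite[Theorems 2.1 and 2.2]{PW}. They are proved in Sections~\ref{sec.band} and~\ref{sec.compare} respectively.

\begin{theorem}\label{thm.band}
If $p$ is a real trigonometric polynomial and $f$ is bounded and continuous, then
\[
\lim_{\ell\to\infty}\frac1{\ell+1}\Tr f(V_\ell[p])=I_f(p).
\]
\end{theorem}

\begin{theorem}\label{thm.compare}
Given $\eps>0$, for all large $\ell$ and all $k=1,\dots,\ell+1$ we have
\[
\mu_{\ell,k}(\sigma-\eps)\le d_{\ell,k}\le\mu_{\ell,k}(\sigma+\eps).
\]
\end{theorem}

\subsection{Proof of Theorems~\ref{thm.cluster} and \ref{thm.main}}
For large $\ell$, Theorem~\ref{thm.cluster} follows from Theorem~\ref{thm.compare} with $\eps=1$ and from \eqref{trnorm}. Increasing $C_\sigma$ covers the finitely many remaining $\ell$.

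Now let $f$ be bounded, with Lipschitz constant $K$, and let $\eps>0$. Choose a real trigonometric polynomial $p$ with $\int_{-\pi}^\pi\abs{\sigma-p}\,d\varphi\le\eps$, and put $\rho=\abs{\sigma-p}+\eps$. The functions $\sigma\pm\eps$ and $p$ all lie between $p-\rho$ and $p+\rho$. By Theorem~\ref{thm.compare}, for large $\ell$ both $d_{\ell,k}$ and $\mu_{\ell,k}(p)$ therefore lie between $\mu_{\ell,k}(p-\rho)$ and $\mu_{\ell,k}(p+\rho)$. Summing over $k$ and using \eqref{trnorm}, we get
\[
\sum_{k=1}^{\ell+1}\abs{d_{\ell,k}-\mu_{\ell,k}(p)}
\le\Tr V_\ell[2\rho]\le\frac{2\ell+1}{\pi}(1+2\pi)\eps\le5(\ell+1)\eps .
\]
Since $\int_0^1g\,dx=2$, we also have $\abs{I_f(\sigma)-I_f(p)}\le K\eps/\pi$. Theorem~\ref{thm.band} now yields
\[
\limsup_{\ell\to\infty}\,\biggl|\frac1{\ell+1}\sum_{k=1}^{\ell+1}f(d_{\ell,k})-I_f(\sigma)\biggr|\le6K\eps .
\]
Letting $\eps\to0$ proves Theorem~\ref{thm.main}. \qed

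\section{The eigenvalues of $V_\ell[p]$}\label{sec.band}

\subsection{The method of moments}
We use the following standard fact \cite[Theorems 30.1 and 30.2]{B}. Let $\nu_\ell$ and $\nu$ be compactly supported probability measures on $\bbR$. If $\int y^r d\nu_\ell\to\int y^r d\nu$ for every integer $r\ge1$, then $\int f\,d\nu_\ell\to\int f\,d\nu$ for every bounded continuous $f$. The supports of the $\nu_\ell$ need not be uniformly bounded.

\subsection{Proof of Theorem~\ref{thm.band}}
For $x\in(0,1)$, put $j=\lfloor(\ell+1)x\rfloor$. Let $\nu_{\ell,x}$ be the spectral measure of $V_\ell[p]$ for the unit vector $Y_{\ell,j}$, so that $\int f\,d\nu_{\ell,x}=\jap{f(V_\ell[p])Y_{\ell,j},Y_{\ell,j}}$. Each $j\in\{0,\dots,\ell\}$ corresponds to an interval of $x$ of length $1/(\ell+1)$, and so
\begin{equation}\label{average}
\frac1{\ell+1}\Tr f(V_\ell[p])=\int_0^1\Bigl(\int f\,d\nu_{\ell,x}\Bigr)dx .
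\end{equation}

Fix $x$ and $r\ge1$. Write $p_\even(\varphi)=\sum_{\abs n\le D}b_ne^{2in\varphi}$, where $b_n=\widehat p(2n)$. For large $\ell$ we have $rD\le j\le\ell-rD$, and multiplying out the matrices \eqref{entries} gives
\[
\int y^r\,d\nu_{\ell,x}(y)=\jap{V_\ell[p]^rY_{\ell,j},Y_{\ell,j}}
=\sum_{\substack{n_1+\dots+n_r=0\\ \abs{n_1},\dots,\abs{n_r}\le D}}\ \prod_{t=1}^r b_{n_t}\,a^2_{\ell,\,j+n_1+\dots+n_t}.
\]
The sum is over a finite set independent of $\ell$, and each factor $a^2$ tends to $g(x)$ by \eqref{alim}. Hence the sum tends to
\[
g(x)^r\sum_{n_1+\dots+n_r=0}b_{n_1}\cdots b_{n_r}=\frac1{2\pi}\int_{-\pi}^\pi\bigl(g(x)p_\even(\varphi)\bigr)^r d\varphi .
\]
This is the $r$'th moment of the distribution of the bounded function $g(x)p_\even(\cdot)$ with respect to $d\varphi/2\pi$. By the method of moments,
\[
\int f\,d\nu_{\ell,x}\to\frac1{2\pi}\int_{-\pi}^\pi f\bigl(g(x)p_\even(\varphi)\bigr)d\varphi
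\qquad\text{for every }x\in(0,1).
\]
The left side is at most $\sup\abs f$ in absolute value, so bounded convergence in \eqref{average} finishes the proof. \qed

\section{Proof of Theorem~\ref{thm.compare}}\label{sec.compare}

\subsection{A boundary estimate}
Fix $\ell\ge1$ and put
\[
\beta_n=n(n+1)-\ell(\ell+1)=(n-\ell)(n+\ell+1).
\]
Note that $\beta_n\le-2\ell$ for $n<\ell$ and $\beta_n\ge2\ell$ for $n>\ell$.

\begin{lemma}\label{lma.off}
For $u\in W^1_2(\Omega)$,
\[
\norm{u-u_\ell}_\partial^2\le C\ell^{-1/4}\sum_{n\ne\ell}\abs{\beta_n}\,\norm{u_n}^2 .
\]
\end{lemma}

\begin{proof}
By the triangle inequality, \eqref{restr} and Cauchy--Schwarz,
\[
\norm{u-u_\ell}_\partial^2\le C\Bigl(\sum_{n\ne\ell}(n+1)^{1/4}\norm{u_n}\Bigr)^2
\le C\sum_{n\ne\ell}\frac{\sqrt{n+1}}{\abs{\beta_n}}\cdot\sum_{n\ne\ell}\abs{\beta_n}\,\norm{u_n}^2 .
\]
The number $n+\ell+1$ is at least as large as each of $n+1$, $\ell$ and $\abs{n-\ell}$, so it is at least $(n+1)^{1/2}\ell^{1/4}\abs{n-\ell}^{1/4}$. Thus $\sqrt{n+1}/\abs{\beta_n}\le\ell^{-1/4}\abs{n-\ell}^{-5/4}$, and the sum of these terms over $n\neq\ell$ is at most $C\ell^{-1/4}$.
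\end{proof}

\subsection{Comparison with block diagonal forms}
The numbers $d_{\ell,k}$ are the eigenvalues with indices $L+k$ of the form
\[
q(u)=h[\sigma](u)-\ell(\ell+1)\norm u^2=\sum_{n\ne\ell}\beta_n\norm{u_n}^2+\int_{\partial\Omega}\sigma\abs u^2d\varphi .
\]
Let $M=\norm\sigma_{L^\infty}$ and $w=u-u_\ell$. Almost everywhere on the equator,
\[
\bigl|\sigma\abs u^2-\sigma\abs{u_\ell}^2\bigr|\le2M\abs{u_\ell}\abs w+M\abs w^2\le\eps\abs{u_\ell}^2+(M+M^2/\eps)\abs w^2 .
\]
Integrate this and apply Lemma~\ref{lma.off}. Once $\ell$ is so large that $C\ell^{-1/4}(M+M^2/\eps)\le\frac12$, we obtain $q_-\le q\le q_+$ on $W^1_2(\Omega)$, where
\[
q_\pm(u)=\jap{V_\ell[\sigma\pm\eps]u_\ell,u_\ell}+\sum_{n\ne\ell}\bigl(\beta_n\pm\tfrac12\abs{\beta_n}\bigr)\norm{u_n}^2 .
\]

The coefficients in this sum are comparable to $n^2$ as $n\to\infty$, so the forms $q_\pm$ are closed on $W^1_2(\Omega)$ and have discrete spectra. The corresponding operators preserve every $E_n$, and act there as follows:
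\begin{itemize}
\item on the spaces $E_n$ with $n<\ell$, of total dimension $L$, as scalars $\le-\ell$;
\item on $E_\ell$, as $V_\ell[\sigma\pm\eps]$, whose norm is less than $\ell$ for large $\ell$ by \eqref{trnorm};
\item on the spaces $E_n$ with $n>\ell$, as scalars $\ge\ell$.
\end{itemize}
Hence, for $k=1,\dots,\ell+1$, the eigenvalue of $q_\pm$ with index $L+k$ is $\mu_{\ell,k}(\sigma\pm\eps)$. The min--max principle gives the theorem. \qed

\section{Unbounded test functions: proof of Theorem~\ref{thm.growth}}

Bounded Lipschitz test functions determine weak convergence. So Theorem~\ref{thm.main} says that the probability measures $\frac1{\ell+1}\sum_k\delta_{d_{\ell,k}}$ converge weakly to the measure $f\mapsto I_f(\sigma)$. By uniform integrability \cite[Theorem 25.12]{B}, it is enough to bound their absolute moments of some order $t\in(s,2)$.

Put $R=\norm\sigma_{L^\infty}+1$. Theorem~\ref{thm.compare} gives $\mu_{\ell,k}(-R)\le d_{\ell,k}\le\mu_{\ell,k}(R)$ for large $\ell$. By \eqref{entries}, the matrices $V_\ell[\pm R]$ are diagonal, with entries $\pm Ra_{\ell,j}^2$. For $j\le\ell/2$ we have $a_{\ell,\ell-j}^2=a_{\ell,j}^2\le C\sqrt{(\ell+1)/(j+1)}$. Therefore, as $t<2$,
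\[
\sum_{k=1}^{\ell+1}\abs{d_{\ell,k}}^t\le2R^t\sum_{j=0}^\ell a_{\ell,j}^{2t}
\le CR^t\sum_{0\le j\le\ell/2}\Bigl(\frac{\ell+1}{j+1}\Bigr)^{t/2}=O(\ell).
\]
This is the required bound. \qed

\end{document}
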